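\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem*{conv}{Convention}
\newtheorem*{org}{Organization}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sut}[1]{\mathbf{\Gamma}_{#1}}
\newcommand{\sutg}[2]{(\mathbf{\Gamma}_{#1},#2)}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cone}{Cone}

\begin{document}

\title[A short proof of the integral surgery formula]{A short proof of the integral surgery formula for framed instanton homology}
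\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li and Ye's mapping cone formula for the framed instanton homology of integral surgeries on a rationally null-homologous knot, both in its sutured form and in its form with bent complexes. From Floer theory we use only the graded bypass triangles, the surgery triangle, and their previously known commutation relations. The rest is linear algebra. As a byproduct, the exact triangle underlying the formula is shown to hold for all values of its auxiliary parameter, and not only for large ones.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kronheimer and Mrowka \cite{KM11} associated to a closed $3$-manifold $Y$ its framed instanton homology $I^\sharp(Y)$. One of the few general tools for computing it is the integral surgery formula of Li and Ye \cite{LY25}, the counterpart of a theorem of Ozsv\'ath and Szab\'o \cite{OS08} in Heegaard Floer theory. It has been applied to Seifert fibered spaces, alternating knots and Whitehead doubles in \cite{LYII}. The purpose of this paper is to give a short proof of that formula.

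We describe the case of a null-homologous knot $K\subset Y$ here and treat rationally null-homologous knots in Section \ref{sec: formulae}. Let $\sut{\mu}$ be the instanton knot homology of the mirror of $K$, graded by a Seifert surface. In their work on large surgeries \cite{LY21}, Li and Ye defined two differentials on $\sut{\mu}$: one, $d_+$, raises the grading, and the other, $d_-$, lowers it. For $s\in\Z$, let $B^\pm(s)$ be a copy of $(\sut{\mu},d_\pm)$. The bent complex $A(s)$ is $\sut{\mu}$ with the differential that equals $d_+$ above grading $s$, equals $d_-$ below it, and equals $d_++d_-$ in grading $s$. Projection to the gradings $\ge s$ and to the gradings $\le s$ gives chain maps $\pi^+:A(s)\to B^+(s)$ and $\pi^-:A(s)\to B^-(s)$.

\begin{thm}[{Li--Ye \cite[Theorem 1.1]{LY25}}]\label{thm: intro}
Let $K\subset Y$ be a null-homologous knot and let $m$ be a nonzero integer. There are isomorphisms $\Xi_{m,s}:H(B^+(s))\to H(B^-(s+m))$ whose direct sum $\Xi_m$ satisfies
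\[
I^\sharp(-Y_{-m}(K))\cong H\Big(\cone\Big(\pi^-+\Xi_m\circ\pi^+:\bigoplus_{s\in\Z}H(A(s))\to\bigoplus_{s\in\Z}H(B^-(s))\Big)\Big).
\]
\end{thm}

The only earlier proof we know is the original one. It works with the sutured instanton homologies $\sut{n}$ of the knot complement with sutures of slope $-n$. First, a contact gluing argument shows that a surgery cobordism map $\sut{\mu}\to\sut{m-1}$ is a combination of two bypass maps \cite[Section 4]{LY25}. The octahedral lemma then presents $I^\sharp(-Y_{-m}(K))$ as the cone of an unspecified map. To compare that map with the one in the formula, one needs a connecting homomorphism $\sut{n+2k}\to\sut{n}$ that is compatible with the bypass maps. Its construction is the hardest part of the proof \cite[Sections 6 and 7]{LY25}. It involves filtrations of $I^\sharp(-Y)$, tau invariants of its elements, an adapted basis and an auxiliary automorphism, and it depends on a case-by-case normalization of scalars \cite[Section 2.3]{LY25}.

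We keep the sutured framework of \cite{LY21,LY25} but need none of these steps. The proof rests on three observations.
\begin{enumerate}
\item It is better to start from the difference of the two bypass maps $\sut{m+1}\to\sut{\mu}$. This map and $\pi^-+\Xi_m\circ\pi^+$ are the two crosswise compositions in a pair of exact triangles with a common vertex, and such compositions always have cones with isomorphic homology. Connecting homomorphisms play no part in the comparison, so it is enough to know that they exist.
\item Their existence is a condition on dimensions, and it is preserved when commutative squares are placed side by side. Thus it only has to be checked on a single square of bypass maps.
\item The cone of a combination of the two bypass maps $\sut{n}\to\sut{n+1}$ has the same homology for all $n$, and for large $n$ it can be computed by counting dimensions. So no cobordism map has to be identified.
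\end{enumerate}

\begin{rem}
The Floer-theoretic facts that we quote are collected in Section \ref{subsec: SHI}. All of them predate \cite{LY25}, and no result first proved there is used. From \cite{LY21} we need the definitions of $d_\pm$ and of the bent complexes, but not the large surgery formula. We also make no use of the chain-level constructions of \cite{TY26} or of the recently announced comparisons with Heegaard Floer theory \cite{SS26,Iso26}.
\end{rem}

\begin{rem}
As in \cite{LY25}, the formula is an isomorphism of complex vector spaces, and only the existence of $\Xi_m$ is asserted. The description of the cobordism map and the compatible connecting homomorphism \cite[Propositions 4.1 and 7.2]{LY25} contain more information than the formula needs. We avoid them and do not reprove them.
\end{rem}

\begin{org}
Section \ref{sec: setup} contains the quoted facts and two algebraic lemmas. In Section \ref{sec: formulae} we state the general surgery formulae and deduce them from three propositions. Two of these are proved in Section \ref{sec: squares}, and the third in Section \ref{sec: lift}.
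\end{org}

\section{Basic setup}\label{sec: setup}

\subsection{Conventions}
Vector spaces are over $\C$, and $\doteq$ means equality up to a nonzero scalar. A chain map and the map it induces on homology have the same name. For a linear map $f$ we write
\[
\cH(f)=\ker f\oplus\cok f\cong H(\cone(f)).
\]
We call a sequence $X\xra{f}V\xra{g}W$ a \textbf{triangle} if $\im f=\ker g$ and $\ker f\cong\cok g$. This holds exactly when some map $W\to X$ completes the sequence to an exact triangle. A direct sum of triangles is a triangle. Any $f:X\to V$ fits into an exact triangle with third vertex $\cH(f)$.

\subsection{Sutured instanton homology of knot complements}\label{subsec: SHI}
Our notation is that of \cite{LY25}. Let $K$ be a rationally null-homologous knot in a closed, connected, oriented $3$-manifold $Y$. Fix a meridian $\mu$ and a longitude $\lambda$ with $\lambda\cdot\mu=1$, and a rational Seifert surface $S$ of minimal genus, oriented so that $p=\partial S\cdot\mu$ is positive. Put
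\[
q=\partial S\cdot\lambda\quad\text{and}\quad\sigma_n=\frac{(n-1)p-q}{2}.
\]
For a null-homologous knot with its Seifert framing, $(p,q)=(1,0)$.

Let $\Gamma_{r/t}$ be the suture on $\partial(Y\backslash N(K))$ formed by two curves in the classes $\pm(t\lambda-r\mu)$, and let $\Gamma_\mu=\Gamma_{1/0}$. With $\underline{\rm SHI}$ denoting sutured instanton homology \cite{KM10,BS15}, set
\[
\sut{r/t}=\underline{\rm SHI}(-(Y\backslash N(K)),-\Gamma_{r/t}),\qquad \bY=I^\sharp(-Y),\qquad \bY_m=I^\sharp(-Y_{-m}(K)).
\]
After fixing closures, these are finite-dimensional vector spaces, and the maps below are defined up to nonzero scalars. The surface $S$ grades $\sut{r/t}$ by $\Z$ or by $\Z+\frac12$ \cite{Li21b}, and $\sutg{r/t}{i}$ denotes the summand in grading $i$.

We quote three lemmas from \cite{LY22}; the remarks opening Section 5 of that paper cover the case where $\partial S$ is disconnected. The first is the graded form of the bypass triangle of Baldwin and Sivek \cite[Section 4]{BS22}. The third comes from Floer's surgery triangle \cite{Flo90,Sca15}.

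\begin{lem}[{\cite[Proposition 4.14]{LY22}}]\label{lem: bypass}
For each $n\in\Z$ and each sign, there is an exact triangle of \textbf{bypass maps}
\[
\sut{n}\xra{\psi^n_{\pm,n+1}}\sut{n+1}\xra{\psi^{n+1}_{\pm,\mu}}\sut{\mu}\xra{\psi^\mu_{\pm,n}}\sut{n}.
\]
The three maps are homogeneous of degrees $\mp p/2$, $\mp\sigma_{n+1}$ and $\pm\sigma_{n+2}$, respectively.
\end{lem}

\begin{lem}[{\cite[Section 4.4]{LY22}}]\label{lem: commute}
For each $n\in\Z$,
\begin{align}
\psi^{n+1}_{-,n+2}\circ\psi^n_{+,n+1}&\doteq\psi^{n+1}_{+,n+2}\circ\psi^n_{-,n+1},\label{eq: c1}\\
\psi^{n+1}_{\pm,\mu}\circ\psi^n_{\mp,n+1}&\doteq\psi^n_{\pm,\mu},\label{eq: c2}\\
\psi^n_{\mp,n+1}\circ\psi^\mu_{\pm,n}&\doteq\psi^\mu_{\pm,n+1}.\label{eq: c3}
\end{align}
\end{lem}

\begin{lem}[{\cite[Lemmas 3.21 and 4.9]{LY22}}]\label{lem: surgery}
For each $n\in\Z$ there is an exact triangle
\[
\sut{n}\longrightarrow\sut{n+1}\longrightarrow\bY\xra{G_n}\sut{n},
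\]
and $\psi^n_{\pm,n+1}\circ G_n\doteq G_{n+1}$ for both signs.
\end{lem}

As in \cite{LY21,LY25}, we also apply these lemmas to dual knots. Suppose $np\neq q$. The dual knot $K_n\subset Y_{-n}(K)$ is then rationally null-homologous, with the same complement and the same surface $S$. Frame it by $(\mu',\lambda')=\pm(\lambda-n\mu,-\mu)$, with the sign that makes $\partial S\cdot\mu'=|np-q|$. Marking the objects attached to $K_n$ with a prime, we have
\begin{equation}\label{eq: dual}
\sut{-2}'=\sut{\frac{2n+1}{2}},\qquad\sut{-1}'=\sut{n+1},\qquad\sut{0}'=\sut{\mu},\qquad\bY'=\bY_n.
\end{equation}
The two bypass maps between two given slopes are the gluing maps of the two basic slices \cite{Hon00,Li21a}. As an unordered pair, they do not depend on which slope is called the meridian. In particular, the bypass maps $\sut{-1}'\to\sut{0}'$ are the maps $\psi^{n+1}_{\pm,\mu}$ in some order. The bypass maps $\sut{-2}'\to\sut{-1}'$ are written $\psi^{\frac{2n+1}{2}}_{\pm,n+1}$, with signs assigned so that their degrees are $\mp(np-q)/2$, like those of $\psi^{n+1}_{\pm,\mu}$. So the signs on these two pairs either both agree with the signs for $K_n$ or are both reversed.

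\subsection{Choosing the scalars}
Choose arbitrary representatives of all the maps $\psi^n_{+,n+1}$ and of $\psi^0_{-,1}$, $\psi^0_{\pm,\mu}$ and $\psi^\mu_{\pm,0}$. Moving away from $n=0$ in both directions, rescale the maps $\psi^n_{-,n+1}$ one at a time to make (\ref{eq: c1}) an equality. Each step involves one new map and one new relation, so there is no obstruction. Then treat $\psi^n_{\pm,\mu}$ and $\psi^\mu_{\pm,n}$ in the same way, using (\ref{eq: c2}) and (\ref{eq: c3}).

\begin{conv}
For each framed knot we fix any representatives for which (\ref{eq: c1})--(\ref{eq: c3}) are equalities; those of \cite{LY25} are one such choice. We require no compatibility between the choices for $K$ and for its dual knots. For $k\ge0$, let $\Psi^n_{\pm,n+k}:\sut{n}\to\sut{n+k}$ be the composition of $k$ bypass maps of the indicated sign.
\end{conv}

\subsection{Two algebraic lemmas}
Both lemmas are elementary versions, over a field, of familiar facts about the octahedral axiom and homotopy cartesian squares (\textit{cf.} \cite[Section 1.4]{Nee01}). In the first, the spaces may have infinite dimension.

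\begin{lem}[Exchange]\label{lem: exchange}
If $X\xra{f}V\xra{g}W$ and $X'\xra{f'}V\xra{g'}W'$ are triangles with the same middle term, then $\cH(g\circ f')\cong\cH(g'\circ f)$.
\end{lem}
\begin{proof}
Put $U=\im f=\ker g$ and $U'=\im f'=\ker g'$. Then
\[
\ker(g'\circ f)\cong\ker f\oplus(U\cap U')\quad\text{and}\quad\cok(g'\circ f)\cong V/(U+U')\oplus\cok g'.
\]
Since $\cok g'\cong\ker f'$, we obtain
\[
\cH(g'\circ f)\cong\ker f\oplus\ker f'\oplus(U\cap U')\oplus V/(U+U'),
\]
which is symmetric in the two triangles.
\end{proof}

We call a commutative square of finite-dimensional spaces
\[
\xymatrix{P\ar[r]^{\alpha}\ar[d]_{\beta}&Q\ar[d]^{\gamma}\\P'\ar[r]^{\alpha'}&Q'}
\]
\textbf{homotopy cartesian} if $P\xra{(\beta,\alpha)}P'\oplus Q\xra{\alpha'-\gamma}Q'$ is a triangle.

\begin{lem}[Pasting]\label{lem: pasting}
The square is homotopy cartesian if and only if
\begin{enumerate}
\item $\beta$ induces a surjection $\ker\alpha\to\ker\alpha'$,
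\item $\gamma$ induces an injection $\cok\alpha\to\cok\alpha'$, and
\item $\dim\cH(\alpha)=\dim\cH(\alpha')$.
\end{enumerate}
Consequently, if all the squares of a rectangular grid are homotopy cartesian, so is the outer square.
\end{lem}
\begin{proof}
Write $f=(\beta,\alpha)$ and $g=\alpha'-\gamma$. The three-term complex formed by $f$ and $g$ is the cone of a chain map from the top row to the bottom row. Its long exact sequence is
\[
0\to\ker f\to\ker\alpha\to\ker\alpha'\to\ker g/\im f\to\cok\alpha\to\cok\alpha'\to\cok g\to0.
\]
So $\ker g=\im f$ if and only if (1) and (2) hold. In that case
\[
\dim\ker f-\dim\cok g=\dim\cH(\alpha)-\dim\cH(\alpha'),
\]
which proves the criterion. Conditions (1)--(3) are preserved when squares are stacked vertically. The definition is symmetric under interchanging rows and columns, so squares may be stacked horizontally as well.
\end{proof}

\section{Integral surgery formulae}\label{sec: formulae}

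\subsection{The formula in terms of sutured homology}
For integers $m$ and $k\ge1$ with $(m+k-1)p\neq q$, put
\[
\pi^\pm_{m,k}=\Psi^{m+k}_{\pm,m+2k-1}\circ\psi^{\frac{2m+2k-1}{2}}_{\mp,m+k}:\sut{\frac{2m+2k-1}{2}}\to\sut{m+2k-1},
\]
using any representatives of the two maps out of $\sut{\frac{2m+2k-1}{2}}$. For large $k$, the next result is \cite[Theorem 3.1]{LY25}.

\begin{thm}\label{thm: sutured}
Suppose $mp\neq q$. For every $k\ge1$ with $(m+k-1)p\neq q$, there is an exact triangle
\[
\sut{\frac{2m+2k-1}{2}}\xra{\pi^+_{m,k}+\pi^-_{m,k}}\sut{m+2k-1}\longrightarrow\bY_m\longrightarrow\sut{\frac{2m+2k-1}{2}}.
\]
Equivalently, $\bY_m\cong\cH(\pi^+_{m,k}+\pi^-_{m,k})$.
\end{thm}

We deduce it from two propositions, which are proved in Section \ref{sec: squares}.

\begin{prop}\label{prop: square}
For all $n\in\Z$, all $k\ge0$ and every grading $i$, the sequence
\[
\sutg{n}{i}\xra{(\Psi^n_{-,n+k},\,\Psi^n_{+,n+k})}\sutg{n+k}{i+\tfrac{kp}{2}}\oplus\sutg{n+k}{i-\tfrac{kp}{2}}\xra{\Psi^{n+k}_{+,n+2k}-\Psi^{n+k}_{-,n+2k}}\sutg{n+2k}{i}
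\]
is a triangle. Hence so is the sum over $i$, namely $\sut{n}\to\sut{n+k}\oplus\sut{n+k}\to\sut{n+2k}$.
\end{prop}

\begin{prop}\label{prop: filling}
If $mp\neq q$, then $\cH(c_+\psi^{m+1}_{+,\mu}+c_-\psi^{m+1}_{-,\mu})\cong\bY_m$ for all $c_+,c_-\in\C\backslash\{0\}$.
\end{prop}

\begin{rem}
The sequence in Proposition \ref{prop: square} was introduced by Li and Ye. They proved that it is exact in the middle for all $k$, and that it is a triangle for $k=1$ and for large $k$ \cite[Propositions 5.1, 5.3 and 7.1]{LY25}. Proposition \ref{prop: filling} takes the place of \cite[Proposition 4.1]{LY25}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm: sutured}]
Let $N=m+k$. Proposition \ref{prop: square} for $K$, with parameters $m+1$ and $k-1$, gives a triangle
\[
\sut{m+1}\xra{f}\sut{N}\oplus\sut{N}\xra{g}\sut{m+2k-1}.
\]
By (\ref{eq: dual}), the same proposition for the dual knot $K_{N-1}$, with parameters $-2$ and $1$, gives a triangle
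\[
\sut{\frac{2N-1}{2}}\xra{f'}\sut{N}\oplus\sut{N}\xra{g'}\sut{\mu}.
\]
After rescaling the two middle summands of the latter, and interchanging them if necessary, we have
\[
f'=\Big(\psi^{\frac{2N-1}{2}}_{-,N},\,-\psi^{\frac{2N-1}{2}}_{+,N}\Big)\quad\text{and}\quad g'(x,y)=c_+\psi^N_{+,\mu}(x)+c_-\psi^N_{-,\mu}(y)
\]
for some $c_\pm\neq0$. Then $g\circ f'=\pi^+_{m,k}+\pi^-_{m,k}$, while (\ref{eq: c2}) gives $g'\circ f=c_+\psi^{m+1}_{+,\mu}+c_-\psi^{m+1}_{-,\mu}$. Now apply Lemma \ref{lem: exchange} and Proposition \ref{prop: filling}.
\end{proof}

\subsection{The formula in terms of bent complexes}
From now on, $s$ ranges over the set that grades $\sut{\mu}$. This set is $\Z$ or $\Z+\frac12$, and it is $\Z$ if $K$ is null-homologous. We begin with the definition of $d_\pm$.

\begin{cons}[{\cite[Sections 2.1 and 3.4]{LY21}}]\label{cons: d}
Fix a sign, a grading $s$ and an integer $n$. For $l\in\Z$ put
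\[
E_l=\sutg{\mu}{s\pm lp}\quad\text{and}\quad D_l=\sutg{n-l}{s\pm(lp+\sigma_{n-l})}.
\]
By Lemma \ref{lem: bypass}, the bypass maps of the chosen sign form exact triangles
\begin{equation}\label{eq: couple}
D_{l+1}\xra{u}D_l\xra{a}E_l\xra{b}D_{l+1},
\end{equation}
that is, an unrolled exact couple \cite{Boa99}. The cycles and boundaries of its spectral sequence are the graded subspaces
\[
\cZ_r=b^{-1}(\im u^{r-1})\quad\text{and}\quad\cB_r=a(\ker u^{r-1})\qquad(r\ge1)
\]
of $E=\bigoplus_lE_l$. The $r$-th differential amounts to the isomorphism
\begin{equation}\label{eq: dr}
\cZ_r/\cZ_{r+1}\to\cB_{r+1}/\cB_r,\qquad[x]\mapsto[a(w)]\quad\text{where }u^{r-1}(w)=b(x),
\end{equation}
which raises $l$ by $r$. By (\ref{eq: c1})--(\ref{eq: c3}), the bypass maps of the other sign define a morphism from the couple for $n$ to the couple for $n+1$ that is the identity on $E$. So the spectral sequence is independent of $n$, and up to reindexing it depends only on $s$ modulo $p$.

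Choose graded complements $\cZ_r=\cZ_{r+1}\oplus\cZ'_r$ and $\cB_{r+1}=\cB_r\oplus\cB'_r$. (In \cite{LY21} they are orthogonal complements for an inner product; any choice will do here.) Put $\cZ_\infty=\bigcap_r\cZ_r$, so that $E=\cZ_\infty\oplus\bigoplus_r\cZ'_r$. Define $d_\pm$ to be zero on $\cZ_\infty$ and to be the isomorphism $\cZ'_r\to\cB'_r$ given by (\ref{eq: dr}) on each $\cZ'_r$. Since $\cB'_r\subset\cZ_\infty$, we have $d_\pm^2=0$. Doing this once for each class of $s$ modulo $p$ defines $d_\pm$ on $\sut{\mu}$.
\end{cons}

\begin{defn}[\cite{LY21}]
The complexes $B^+(s)$, $B^-(s)$ and $A(s)$ all have underlying space $\bigoplus_{l\in\Z}\sutg{\mu}{s+lp}$. The differential of $B^\pm(s)$ is $d_\pm$. The differential of the \textbf{bent complex} $A(s)$ is $d_+$ for $l>0$, is $d_++d_-$ for $l=0$, and is $d_-$ for $l<0$. Let $C^\pm(s)\subset B^\pm(s)$ be the subcomplex where $\pm l\ge0$. There are chain maps
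\[
\kappa^\pm:A(s)\to C^\pm(s),\qquad\rho^\pm:C^\pm(s)\to\sutg{\mu}{s},\qquad I^\pm:C^\pm(s)\to B^\pm(s).
\]
The first two are projections, the third is the inclusion, and $\sutg{\mu}{s}$ has zero differential. Put $\pi^\pm=I^\pm\circ\kappa^\pm$. The same symbols denote the direct sums of these maps over $s$.
\end{defn}

Theorem \ref{thm: intro} is the case $(p,q)=(1,0)$ of the following statement.

\begin{thm}[{\cite[Theorem 3.18]{LY25}}]\label{thm: bent}
Suppose $mp\neq q$. There are isomorphisms
\[
\Xi_{m,s}:H(B^+(s))\to H(B^-(s+mp-q))
\]
whose direct sum $\Xi_m$ satisfies
\[
\bY_m\cong\cH\Big(\pi^-+\Xi_m\circ\pi^+:\bigoplus_sH(A(s))\to\bigoplus_sH(B^-(s))\Big).
\]
\end{thm}

The proof is the same as that of Theorem \ref{thm: sutured}, once we know that $d_\pm$ recovers the exact couple it came from. This is the content of the next proposition. It goes back to \cite{LY21} (\textit{cf.} \cite[Section 3.3]{LY25}), and we give a direct proof in Section \ref{sec: lift}.

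\begin{prop}\label{prop: lift}
Fix a sign and a grading $s$. Whenever $n$ and $k$ are both sufficiently large, there is a commutative diagram whose vertical maps are isomorphisms:
\[
\xymatrix@C=10ex{
\sutg{\mu}{s}\ar@{=}[d]&H(C^\pm(s))\ar[l]_-{\rho^\pm}\ar[r]^-{I^\pm}\ar[d]^{\cong}&H(B^\pm(s))\ar[d]^{\Theta^\pm_s}\\
\sutg{\mu}{s}&\sutg{n}{s\pm\sigma_n}\ar[l]_-{\psi^n_{\pm,\mu}}\ar[r]^-{\Psi^n_{\pm,n+k}}&\sutg{n+k}{s\pm\sigma_{n-k}}.
}
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: bent}]
Write $e=mp-q=2\sigma_{m+1}$. We construct two triangles with middle term
\[
V=\bigoplus_sH(C^+(s))\oplus\bigoplus_sH(C^-(s)).
\]

Fix $s$, take $k$ large depending on $s$, and put $n=m+1+k$. Proposition \ref{prop: square} gives a triangle
\[
\sutg{m+1}{s+\tfrac e2}\to\sutg{n}{s+\sigma_n}\oplus\sutg{n}{s+e-\sigma_n}\xra{\Psi^n_{+,n+k}-\Psi^n_{-,n+k}}\sutg{n+k}{s+\tfrac e2}.
\]
Apply Proposition \ref{prop: lift} with the sign $+$ at $s$ and with the sign $-$ at $s+e$. Since $\sigma_{n-k}=e/2$, both $\Theta^+_s$ and $\Theta^-_{s+e}$ have target $\sutg{n+k}{s+\frac e2}$. Define
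\[
\Xi_{m,s}=-(\Theta^-_{s+e})^{-1}\circ\Theta^+_s.
\]
Identify the middle term of the triangle by Proposition \ref{prop: lift}, and its last term by $-\Theta^-_{s+e}$. It becomes
\begin{equation}\label{eq: dual formula}
\sutg{m+1}{s+\tfrac e2}\xra{(f^+,f^-)}H(C^+(s))\oplus H(C^-(s+e))\xra{\Xi_{m,s}\circ I^++I^-}H(B^-(s+e)),
\end{equation}
and by (\ref{eq: c2}) we have
\begin{equation}\label{eq: rho f}
\rho^\pm\circ f^\pm=\psi^n_{\pm,\mu}\circ\Psi^{m+1}_{\mp,n}=\psi^{m+1}_{\pm,\mu}.
\end{equation}
The sum of (\ref{eq: dual formula}) over $s$ is the first triangle,
\[
\sut{m+1}\xra{f}V\xra{g}\bigoplus_sH(B^-(s)).
\]

Next, the definition of $A(s)$ gives a short exact sequence of complexes
\[
0\to A(s)\xra{(\kappa^+,\kappa^-)}C^+(s)\oplus C^-(s)\xra{\rho^+-\rho^-}\sutg{\mu}{s}\to0.
\]
Passing to homology and summing over $s$ gives the second triangle,
\[
\bigoplus_sH(A(s))\xra{f'}V\xra{g'}\sut{\mu}.
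\]
We have $g\circ f'=\pi^-+\Xi_m\circ\pi^+$ by definition, and $g'\circ f=\psi^{m+1}_{+,\mu}-\psi^{m+1}_{-,\mu}$ by (\ref{eq: rho f}). Lemma \ref{lem: exchange} and Proposition \ref{prop: filling} now give $\cH(g\circ f')\cong\cH(g'\circ f)\cong\bY_m$.
\end{proof}

\begin{rem}
The hypothesis $mp\neq q$ entered only through Proposition \ref{prop: filling}. So (\ref{eq: dual formula}) is a triangle for every $m$. This is the formula for the instanton knot homology of the dual knot in \cite[Theorem 3.22]{LY25}.
\end{rem}

\section{Bypass squares and Dehn surgery}\label{sec: squares}

\subsection{The squares of bypass maps}
In this subsection we check the criterion of Lemma \ref{lem: pasting} on one square and then paste.

\begin{proof}[Proof of Proposition \ref{prop: square}]
The case $k=0$ is trivial. For $k=1$ we must show that the square
\[
\xymatrix@C=12ex{
\sutg{n}{i}\ar[r]^-{\psi^n_{+,n+1}}\ar[d]_{\psi^n_{-,n+1}}&\sutg{n+1}{i-\frac p2}\ar[d]^{\psi^{n+1}_{-,n+2}}\\
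\sutg{n+1}{i+\frac p2}\ar[r]^-{\psi^{n+1}_{+,n+2}}&\sutg{n+2}{i},
}
\]
which commutes by (\ref{eq: c1}), is homotopy cartesian. By Lemma \ref{lem: bypass}, the two rows lie in exact triangles with the same third vertex $T=\sutg{\mu}{i-\sigma_{n+2}}$. This gives condition (3) of Lemma \ref{lem: pasting}. The kernels of the rows are $\psi^\mu_{+,n}(T)$ and $\psi^\mu_{+,n+1}(T)$, so (\ref{eq: c3}) gives condition (1). The cokernels of the rows inject into $T$ by $\psi^{n+1}_{+,\mu}$ and $\psi^{n+2}_{+,\mu}$, so (\ref{eq: c2}) gives condition (2).

For general $k$, arrange such squares in a $k\times k$ grid with top left corner $\sutg{n}{i}$. By Lemma \ref{lem: pasting} the outer square is homotopy cartesian, which is the assertion.
\end{proof}

\subsection{The cone of a sum of bypass maps}
In this subsection we bring in framed instanton homology. Steps 2 and 3 below adapt the grading argument used in \cite{LY22} to show that $G_n$ vanishes for large $n$.

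\begin{proof}[Proof of Proposition \ref{prop: filling}]
We show that, for any framed rationally null-homologous knot, any $c_\pm\neq0$ and any $n\in\Z$, the map
\[
h_n=c_+\psi^n_{+,n+1}+c_-\psi^n_{-,n+1}:\sut{n}\to\sut{n+1}
\]
satisfies $\cH(h_n)\cong\bY$. By (\ref{eq: dual}), the proposition is this statement for the knot $K_m$ and $n=-1$.

\textbf{Step 1.} \emph{The dimension of $\cH(h_n)$ is independent of $n$.} Let $\sut{n}\xra{f}\sut{n+1}\oplus\sut{n+1}\xra{g}\sut{n+2}$ be the triangle of Proposition \ref{prop: square} with $k=1$. The maps
\[
f'(x)=(c_+x,-c_-x)\quad\text{and}\quad g'(y,z)=c_-y+c_+z
\]
form a short exact sequence $\sut{n+1}\to\sut{n+1}\oplus\sut{n+1}\to\sut{n+1}$, which is in particular a triangle. We have $g'\circ f=h_n$ and $g\circ f'=h_{n+1}$, so $\cH(h_n)\cong\cH(h_{n+1})$ by Lemma \ref{lem: exchange}.

We may therefore assume that $n$ is so large that $\sutg{\mu}{i}=0$ whenever $|i|\ge\sigma_{n+2}$.

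\textbf{Step 2.} \emph{The map $h_n$ is injective for all $c_\pm\neq0$.} By Lemma \ref{lem: bypass}, the kernel of $\psi^n_{\pm,n+1}$ is the image of $\sut{\mu}$ under a map of degree $\pm\sigma_{n+2}$. So $\ker\psi^n_{+,n+1}$ lies in positive gradings and $\ker\psi^n_{-,n+1}$ lies in negative gradings. Suppose $h_n(x)=0$ with $x\neq0$. As $\psi^n_{\pm,n+1}$ has degree $\mp p/2$ and $p>0$, the lowest nonzero component of $x$ is killed by $\psi^n_{+,n+1}$, and the highest is killed by $\psi^n_{-,n+1}$. The lowest then has positive grading and the highest has negative grading, which is impossible.

\textbf{Step 3.} \emph{The dimension count.} By Lemma \ref{lem: surgery}, $(\psi^n_{+,n+1}-c\,\psi^n_{-,n+1})\circ G_n=0$ for some $c\neq0$. Step 2, with coefficients $1$ and $-c$, gives $G_n=0$. The surgery triangle and the injectivity of $h_n$ now yield
\[
\dim\bY=\dim\sut{n+1}-\dim\sut{n}=\dim\cH(h_n).\qedhere
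\]
\end{proof}

\section{Recovering the exact couple}\label{sec: lift}

In this section we prove the remaining proposition, by comparing the couple (\ref{eq: couple}) with the couple of the filtered complex $(E,d_\pm)$.

\begin{proof}[Proof of Proposition \ref{prop: lift}]
Negating all gradings interchanges the two signs in Lemmas \ref{lem: bypass} and \ref{lem: commute}, so it suffices to treat the sign $+$. We use the notation of Construction \ref{cons: d} and write $d=d_+$.

\textbf{Step 1.} \emph{If $n$ is large, then $D_l=0$ for all large $l$.} Choose $l_0$ so large that $E_l=0$ for $l\ge l_0$, and that $t=s+l_0p$ satisfies $\sutg{0}{t+\sigma_0}=0$ and $\sutg{\mu}{t+2\sigma_{j+1}}=0$ for all $j\ge0$. The negative bypass triangles contain the exact sequences
\[
\sutg{j}{t+\sigma_j}\to\sutg{j+1}{t+\sigma_{j+1}}\to\sutg{\mu}{t+2\sigma_{j+1}}.
\]
By induction, $\sutg{j}{t+\sigma_j}=0$ for all $j\ge0$. Hence $D_{l_0}=0$ as soon as $n\ge l_0$. For $l\ge l_0$ the map $u:D_{l+1}\to D_l$ is injective, so $D_l=0$ for all such $l$.

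Fix $n\ge l_0$. Then $\bigcap_r\im u^r=0$, and therefore $\ker d=\cZ_\infty=\ker b=\im a$.

\textbf{Step 2.} \emph{There is a linear map $\tau:\ker d\to\bigoplus_lD_l$, preserving $l$, such that}
\begin{equation}\label{eq: tau}
a\circ\tau=\operatorname{id}\quad\text{and}\quad u^{r-1}\tau(dx)=b(x)\ \text{ for }x\in\cZ'_r.
\end{equation}
For each $x$ in a homogeneous basis of $\cZ'_r$, pick a homogeneous $w$ with $u^{r-1}(w)=b(x)$. By (\ref{eq: dr}), $dx-a(w)$ lies in $\cB_r=a(\ker u^{r-1})$. So, after changing $w$ by an element of $\ker u^{r-1}$, we have $a(w)=dx$. Set $\tau(dx)=w$. As $r$ and $x$ vary, the elements $dx$ form a basis of $\bigoplus_r\cB'_r$. Extend it to a homogeneous basis of $\ker d=\im a$, and let $\tau$ send each new basis element to a homogeneous preimage under $a$.

\textbf{Step 3.} \emph{The comparison.} The subcomplexes $F_l=\bigoplus_{j\ge l}E_j$ of $(E,d)$ give exact triangles
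\begin{equation}\label{eq: filtered}
H(F_{l+1})\xra{\iota}H(F_l)\xra{\rho}E_l\xra{\delta}H(F_{l+1}),
\end{equation}
where $\iota$ is induced by inclusion, $\rho$ by projection, and $\delta(x)=[dx]$. Since $\ker d$ is a graded subspace, a cycle in $F_l$ is a sum $z=\sum_{j\ge l}z_j$ with $z_j\in E_j\cap\ker d$. Define
\[
\theta_l(z)=\sum_{j\ge l}u^{j-l}\tau(z_j)\in D_l.
\]
If $x\in\cZ'_r\cap E_j$ with $j\ge l$, then (\ref{eq: tau}) and $u\circ b=0$ give
\[
\theta_l(dx)=u^{j+r-l}\tau(dx)=u^{j+1-l}b(x)=0.
\]
Such elements $dx$ span the boundaries of $F_l$, so $\theta_l$ descends to $H(F_l)$. Moreover,
\[
\theta_l\circ\iota=u\circ\theta_{l+1},\qquad a\circ\theta_l=\rho,\qquad\theta_{l+1}\circ\delta=b.
\]
The first identity holds by definition. The second follows from $a\circ u=0$ and $a\circ\tau=\operatorname{id}$. The third holds on $\cZ'_r\cap E_l$ by (\ref{eq: tau}), and on $\cZ_\infty\cap E_l$ both sides vanish.

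Thus the maps $\theta_l$ and the identity of $E$ form a morphism from (\ref{eq: filtered}) to (\ref{eq: couple}). For $l\ge l_0$ both $H(F_l)$ and $D_l$ are zero. By the five lemma and descending induction, every $\theta_l$ is an isomorphism. Finally,
\[
F_0=C^+(s),\qquad D_0=\sutg{n}{s+\sigma_n},\qquad D_{-k}=\sutg{n+k}{s+\sigma_{n-k}},
\]
and $F_{-k}=B^+(s)$ once $E_l=0$ for all $l<-k$. So $\theta_0$ and $\Theta^+_s=\theta_{-k}$ are the required isomorphisms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS15} J.~A. Baldwin and S.~Sivek, \emph{Naturality in sutured monopole and instanton homology}, J. Differential Geom. \textbf{100} (2015), 395--480.

\bibitem{BS22} J.~A. Baldwin and S.~Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. \textbf{171} (2022), 885--956.

\bibitem{Boa99} J.~M. Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. \textbf{239}, Amer. Math. Soc., 1999, 49--84.

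\bibitem{Flo90} A.~Floer, \emph{Instanton homology, surgery, and knots}, Geometry of low-dimensional manifolds 1, London Math. Soc. Lecture Note Ser. \textbf{150}, Cambridge Univ. Press, 1990, 97--114.

\bibitem{Hon00} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000), 309--368.

\bibitem{KM10} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. \textbf{84} (2010), 301--364.

\bibitem{KM11} P.~B. Kronheimer and T.~S. Mrowka, \emph{Knot homology groups from instantons}, J. Topol. \textbf{4} (2011), 835--918.

\bibitem{Li21a} Z.~Li, \emph{Gluing maps and cobordism maps in sutured monopole and instanton Floer theories}, Algebr. Geom. Topol. \textbf{21} (2021), 3019--3071.

\bibitem{Li21b} Z.~Li, \emph{Knot homologies in monopole and instanton theories via sutures}, J. Symplectic Geom. \textbf{19} (2021), 1339--1420.

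\bibitem{LY22} Z.~Li and F.~Ye, \emph{Instanton Floer homology, sutures, and Heegaard diagrams}, J. Topol. \textbf{15} (2022), 39--107; arXiv:2010.07836.

\bibitem{LY21} Z.~Li and F.~Ye, \emph{SU(2) representations and a large surgery formula}, arXiv:2107.11005.

\bibitem{LY25} Z.~Li and F.~Ye, \emph{Knot surgery formulae for instanton Floer homology I: the main theorem}, Geom. Topol. \textbf{29} (2025), 2269--2342. Statement numbers refer to arXiv:2206.10077.

\bibitem{LYII} Z.~Li and F.~Ye, \emph{Knot surgery formulae for instanton Floer homology II: applications}, arXiv:2209.11018.

\bibitem{Nee01} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. \textbf{148}, Princeton Univ. Press, 2001.

\bibitem{OS08} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem{Sca15} C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. \textbf{8} (2015), 744--810.

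\bibitem{TY26} L.~Tang and F.~Ye, \emph{Eigendecomposition for instantons via $\infty$-category}, arXiv:2611.30364.

\bibitem{SS26} \emph{A spectral sequence from knot Floer homology to instanton knot homology}, preprint, arXiv:2612.26867.

\bibitem{Iso26} \emph{Sutured instanton homology is isomorphic to sutured Heegaard Floer homology}, preprint, arXiv:2612.38353.

\end{thebibliography}

\end{document}
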